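\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Fix}{\mathbf{F}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
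\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Wobbly and very stable components of length two]{Wobbly and very stable\\ fixed point components of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $\CC^\times$-fixed point components of type $(n_0,n_1)$, $n_0\geq n_1$, in the moduli space of Higgs bundles are wobbly. The main theorem of Pe\'on-Nieto's paper arXiv:2303.08563 asserts that all of them are, in rank higher than three. We show that this is true for $n_0>2n_1$, where it follows from Riemann--Roch and a count of equations. For every other pair of ranks it is false, in every genus. We replace it by a necessary and sufficient numerical condition. The equivalence of wobbliness and $\U(n_0,n_1)$-wobbliness, which was deduced from that theorem, does hold in general. We derive it from the isotropy of the nilpotent cone.
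\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M_X(n,d)$ be the moduli space of Higgs bundles of rank $n$ and degree $d$ on a compact Riemann surface $X$ of genus $g\geq2$. The group $\CC^\times$ acts on it by scaling the Higgs field. A stable fixed point is \emph{very stable} if no other nilpotent Higgs bundle flows to it as $t\to0$, and \emph{wobbly} otherwise. A fixed point component is very stable if it contains a very stable point, and wobbly otherwise.

Laumon \cite{Laumon} proved that the component of vector bundles is very stable. Hausel and Hitchin \cite{HH} proved the same for the components of type $(1,\dots,1)$, and showed that a very stable point computes the multiplicity of the corresponding component of the nilpotent cone. They also found wobbly components in ranks three and four. These have length two: their points are of the form $(F_0\oplus F_1,\varphi\colon F_1\to F_0K)$, with $F_i$ of rank $n_i$ and degree $d_i$. Up to duality $n_0\geq n_1$. We write
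\[
\gamma=g-1,\qquad \delta=\deg(F_1^*F_0K)=n_1d_0-n_0d_1+2n_0n_1\gamma .
\]
The general study of these components is due to Pe\'on-Nieto. Her main theorem \cite[Theorem 6.1]{PN} states that all of them are wobbly when $n>3$. It specifies that wobbliness is realised by a Higgs field of order three if $\delta<3n_1(n_0-n_1)\gamma$, and of order four otherwise.

The aim of this paper is a simple proof of that theorem, as far as it is true. \emph{It cannot be proved at full strength, because it is false.} On every $X$, the component with $(n_0,n_1)=(2,2)$ and $(d_0,d_1)=(-1,0)$ is very stable (Example \ref{ex:key}). The proof in \cite{PN} omits a twist by $K$ when computing a degree (Remark \ref{rk:error}).

We prove the exact statement instead. Call a pair $(r,y)$, with $r\in\{1,\dots,n_1\}$ and $y\in\frac1r\ZZ$, \emph{admissible} if
\begin{align}
n_1y&\leq d_1+r\gamma,\tag{A1}\label{A1}\\
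n_0y&\geq d_0-r\gamma,\tag{A2}\label{A2}\\
d_1-d_0+(n_0-n_1)y&>(r+1)\gamma.\tag{A3}\label{A3}
\end{align}
Theorem \ref{thm:main} says that \emph{a component is wobbly if and only if there is an admissible pair}. This is always the case if $n_0>2n_1$. If $n_0\leq 2n_1$, put
\begin{equation}\label{eq:threshold}
\delta_*=(2n_0n_1+n_0-3n_1)\gamma .
\end{equation}
Then the component is very stable for $\delta\geq\delta_*$ and wobbly for $\delta<\delta_*-n_0(n_1-1)$. Two statements of \cite{PN} are recovered in full: the order three part of Theorem 6.1, and the equivalence of wobbliness and $\U(n_0,n_1)$-wobbliness of components \cite[Corollary 6.10]{PN}. The order four part is recovered whenever there is an admissible pair with $r=1$.

As in \cite{PN}, we look for nilpotent fields $\varphi+\beta$ with $\beta\colon F_0\to F_1K$. The simplification is to count equations rather than construct $\beta$: if $\rk\beta\leq r$, nilpotency amounts to $(2r^2+r)\gamma$ homogeneous equations. Taking $r=n_1$ proves wobbliness in a few lines for all the ranks in which the assertion of \cite{PN} holds in every degree. This argument applies to every stable point, and it uses neither Brill--Noether theory nor a description of the component. The rest of the paper deals with $n_0\leq2n_1$.

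Several ingredients come from earlier work. The count for $r=n_1$ is close to the multiplicity obstruction of \cite[Remark 5.12]{HH} and to the Hitchin map on even flows of Gonz\'alez--Hausel \cite{GH}. The idea of sending $\beta$ into a subbundle of $F_1$ of large degree is from \cite{PN}. The reduction to the fields $\varphi+\beta$ adapts Laumon's argument for vector bundles; in the language of Gothen--Oliveira--Pereira \cite{GOP}, it says that nilpotent Higgs bundles reach a general fixed point with zero velocity. Counting nilpotent fields by their kernel flags follows \cite{Laumon,CL}.

The paper is organised as follows. Section \ref{sec:prelim} collects known facts. In Section \ref{sec:flows} we reduce the problem to $\U(n_0,n_1)$-Higgs bundles. Section \ref{sec:criteria} proves the existence of nilpotent fields. Section \ref{sec:main} contains the counterexample and the classification.

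\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General sheaves and general maps}
The \emph{class} of a coherent sheaf on $X$ is its rank and degree. The Euler form $\chi=\dim\Hom-\dim\Ext^1$ is bilinear in the classes:
\[
\chi(B,C)=\rk B\deg C-\rk C\deg B-\gamma\rk B\rk C .
\]
A \emph{general} point of an irreducible stack is one outside a suitable countable union of proper closed substacks. We use the following standard facts, for which see \cite[Appendix]{Hoffmann}.
\begin{itemize}
\item The sheaves of class $B$ form a smooth irreducible stack of dimension $-\chi(B,B)$. In positive rank, the general one is a stable bundle.
\item The stack of exact sequences $0\to B\to V\to C\to0$ of given classes is smooth over the stack of pairs $(B,C)$, with connected fibres of dimension $-\chi(C,B)$.
\item (Hirschowitz; Russo--Teixidor i Bigas \cite{RT}.) For a general pair of vector bundles $(B,C)$, one of $\Hom(B,C)$ and $\Ext^1(B,C)$ vanishes. If $\chi(B,C)>0$ and $\rk B>\rk C$, there is a surjection $B\to C$.
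\end{itemize}

\begin{lemma}\label{lm:sub}
Every subsheaf $B$ of a general vector bundle $V$ satisfies $\chi(B,V/B)\geq0$. Conversely, if $\rk B>0$ and $\chi(B,C)\geq0$, the middle term of a general sequence $0\to B\to V\to C\to0$ is general.
\end{lemma}
\begin{proof}
The stack of sequences has dimension $-\chi(V,V)+\chi(B,C)$, which gives the first claim. In the second, $\Ext^1(B,C)=0$ for a general sequence. Hence the map to the stack of sheaves $V$ is smooth there, and so dominant.
\end{proof}

\begin{lemma}\label{lm:strata}
Let $\Bb$ be the stack of pairs $(V,W)$ of vector bundles of given classes, and $\Hh\to\Bb$ the stack of maps $V\to W$. Every component of $\Hh$ has dimension at least $\dim\Bb+\chi(V,W)$. The stratum where the kernel and cokernel have classes $N$ and $C$, if non-empty, is irreducible of dimension
\[
\dim\Bb+\chi(V,W)-\chi(N,C).
\]
\end{lemma}
\begin{proof}
Locally on $\Bb$, the stack $\Hh$ is the kernel of a map of vector bundles whose ranks differ by $\chi(V,W)$. This gives the lower bound. A point of the stratum is a pair of sequences $0\to N\to V\to J\to0$ and $0\to J\to W\to C\to0$. So the stratum is irreducible of dimension
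\[
-\chi(N,N)-\chi(J,J)-\chi(C,C)-\chi(J,N)-\chi(C,J),
\]
which is the stated number by bilinearity.
\end{proof}

\subsection{Fixed points of length two}
Fix $n_0\geq n_1\geq1$ and $d_0,d_1$. As in \cite{PN}, we assume throughout that
\begin{equation}\label{eq:range}
n_1(n_0-n_1)\gamma\leq\delta<2n_0n_1\gamma,
\end{equation}
with strict lower bound if $n_0>n_1$. Let $\M^s\subset\M_X(n,d)$ be the smooth open set of stable Higgs bundles. The stable fixed points $\Ee=(E,\varphi)$, $E=F_0\oplus F_1$, of the given type form a component $\Fix$ of the fixed locus of $\M^s$. It is non-empty, smooth and irreducible by \cite[Theorem A]{triples}, with parameter $\alpha=2g-2$.

Put $A=F_1K^*$ and regard $\varphi$ as a map $A\to F_0$, with cokernel $S$. Let $\Tt$ be the stack of those maps for which $\Ee$ is stable. It is open in the stack of all maps. The following description is known \cite{triples,PN}, and we include a short proof.

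\begin{lemma}\label{lm:general}
The stack $\Tt$ is irreducible, and its general point is a general sequence $0\to A\to F_0\to S\to0$. For this point, the pair $(A,S)$ is general, and so is the bundle $F_0$.
\end{lemma}
\begin{proof}
Suppose that $N=\Ker\varphi\neq0$. Then $S$ has positive rank. As $NK$ is a Higgs subsheaf of $\Ee$ and $S$ is a Higgs quotient, the slopes satisfy $\mu(N)+2\gamma<\mu(E)<\mu(S)$. Thus $\chi(N,S)>0$, and by Lemma \ref{lm:strata} such a stratum is not dense in any component of $\Tt$. So the irreducible stratum of injective maps is dense. Finally, $\chi(A,S)=\delta-n_1(n_0-n_1)\gamma\geq0$, so $F_0$ is general by Lemma \ref{lm:sub}.
\end{proof}

\section{Downward flows and $\U(n_0,n_1)$-Higgs bundles}\label{sec:flows}

For $\Ee\in\Fix$, let $\Ee^+$ be the set of Higgs bundles with limit $\Ee$ as $t\to0$. It lies in $\M^s$, since stability is open and $\CC^\times$-invariant. The tangent space $T_\Ee\M^s$ is $\HH^1$ of the complex $\ad\varphi\colon\End(E)\to\End(E)K$. The grading of $E$ splits it into weight spaces
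\[
T_{-1}\oplus T_0\oplus T_1\oplus T_2,\qquad T_0=T_\Ee\Fix,\qquad T_2=\Hom(F_0,F_1K).
\]
By Bia{\l}ynicki-Birula's theorem \cite[Theorem 4.1]{BB}, $\Fix$ is covered by open sets $O$ for which there is a $\CC^\times$-equivariant isomorphism over $O$
\begin{equation}\label{eq:BB}
O^+:=\bigcup_{\Ee\in O}\Ee^+\;\cong\; O\times T_1\times T_2 .
\end{equation}
For $\beta\in\Hom(F_0,F_1K)$, let $\Ee_\beta$ be the $\U(n_0,n_1)$-Higgs bundle $(E,\varphi+\beta)$.

\begin{lemma}\label{lm:beta}
The map $\beta\mapsto\Ee_\beta$ is a bijection onto the subset $0\times T_2$ of $\Ee^+$. In particular, $\Ee$ is wobbly if $\varphi+\beta$ is nilpotent for some $\beta\neq0$.
\end{lemma}
\begin{proof}
Rescaling $F_1$ gives $t\cdot\Ee_\beta\cong\Ee_{t^2\beta}$. So $\Ee_\beta$ is stable and lies in $\Ee^+\cong T_1\times T_2$. The same identity shows that its $T_1$-component vanishes (take $t=-1$) and that its $T_2$-component is linear in $\beta$. The differential of $\beta\mapsto\Ee_\beta$ at $0$ is the inclusion of $T_2$ in $T_\Ee\M^s$, so this linear map is invertible.
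\end{proof}

\begin{proposition}\label{prop:reduction}
For $\Ee$ in a dense open subset of $\Fix$, every nilpotent Higgs bundle in $\Ee^+$ is of the form $\Ee_\beta$.
\end{proposition}
\begin{proof}
Let $\lambda$ be the tautological one-form on $\M^s$. At $(E',\psi)$, it pairs $\psi$ with the class in $H^1(\End E')$ of a tangent vector. It has weight one, it vanishes along $\CC^\times$-orbits, and $d\lambda$ is the symplectic form \cite{Hitchin,BR}. In particular, $d\lambda$ pairs $T_0$ perfectly with $T_1$.

Let $u_i$ be linear coordinates on $T_1$ in \eqref{eq:BB}. Having weight one, $\lambda|_{O^+}$ is of the form $\sum u_i\alpha_i+\sum f_i\,du_i$, with one-forms $\alpha_i$ and functions $f_i$ on $O$. Vanishing along orbits gives $\sum f_iu_i=0$, so $f_i=0$ and
\[
\lambda|_{O^+}=\sum u_i\alpha_i .
\]
At points of $O$ we get $d\lambda|_{O^+}=\sum du_i\wedge\alpha_i$. Hence the $\alpha_i$ are a basis of $T^*O$ at every point.

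Let $Y$ be a reduced irreducible component of the nilpotent locus of $O^+$. We recall from \cite{Laumon} why $\lambda$ vanishes on a smooth dense open subset of $Y$. On a suitable such subset, the subbundles $\Ker\psi^i$ form a family of flags. The class of a tangent vector then comes from $H^1(\fp)$, where $\fp\subset\End E'$ consists of the endomorphisms preserving the flag. Since $\psi$ lowers the flag, its trace pairing with $\fp$ is zero.

If $Y$ dominates $O$, then $Y\to O$ is generically submersive, so the $\alpha_i$ remain independent at a general point of $Y$. Therefore all $u_i$ vanish on $Y$. Remove from $O$ the closures of the images of the finitely many other components, and apply Lemma \ref{lm:beta}.
\end{proof}

\section{Criteria for wobbliness}\label{sec:criteria}

For vector bundles $V,W$, let $Z_r(V,W)\subset\Hom(V,W)$ be the closed cone of maps of rank at most $r$.

\begin{lemma}\label{lm:count}
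Let $\Ee\in\Fix$. If $\dim Z_r(F_0,F_1K)>(2r^2+r)\gamma$, then $\varphi+\beta$ is nilpotent for some $\beta\neq0$ of rank at most $r$.
\end{lemma}
\begin{proof}
The field $\varphi+\beta$ is nilpotent if and only if $\varphi\beta\colon F_0\to F_0K^2$ is. For $\rk\beta\leq r$, this means that $\operatorname{tr}\Lambda^i(\varphi\beta)\in H^0(K^{2i})$ vanishes for $i=1,\dots,r$. These are $\sum_{i=1}^r(4i-1)\gamma=(2r^2+r)\gamma$ homogeneous equations on a cone of larger dimension.
\end{proof}

\begin{corollary}\label{cor:easy}
If $\delta<n_1(3n_0-2n_1-1)\gamma$, every $\Ee\in\Fix$ admits $\beta\neq0$ with $\varphi+\beta$ nilpotent. In particular, all components with $n_0>2n_1$ are wobbly.
\end{corollary}
\begin{proof}
Take $r=n_1$. Then $Z_r=\Hom(F_0,F_1K)$ has dimension at least $3n_0n_1\gamma-\delta>(2n_1^2+n_1)\gamma$. If $n_0>2n_1$, the hypothesis follows from $\delta<2n_0n_1\gamma$.
\end{proof}

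To reach all the wobbly components with $n_0\leq2n_1$, we use the smaller values of $r$.

\begin{lemma}\label{lm:rank}
Let $V,W$ be vector bundles of ranks greater than $r\geq1$, and let $J$ be a class of rank $r$. Suppose that $a=\chi(J,W-J)$ and $b=\chi(V-J,J)$ are non-negative, and that $a+b>2r^2\gamma$. Then $\dim Z_r(V,W)\geq a+b-r^2\gamma$.
\end{lemma}
\begin{proof}
Dimension is upper semicontinuous in a family of cones, so we may take $(V,W)$ general. Transposition exchanges $a$ and $b$, so we may assume that $\chi(V,J)=b-r^2\gamma$ is positive.

Choose a general pair consisting of a bundle $V$ and an inclusion $J\subset W$, all of the given classes. The pair $(V,J)$ is general, so $V$ surjects onto $J$. The pair $(V,W)$ is general by Lemma \ref{lm:sub}. Hence the stratum of maps with image of class $J$ dominates $\Bb$. By Lemma \ref{lm:strata}, its general fibre has dimension $\chi(V,W)-\chi(V-J,W-J)=a+b-r^2\gamma$.
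\end{proof}

For $V=F_0$, $W=F_1K$ and $J$ of rank $r$ and slope $y+\gamma$, we have
\begin{equation}\label{eq:ab}
a=r(d_1+r\gamma-n_1y),\qquad b=r(n_0y-d_0+r\gamma).
\end{equation}
So \eqref{A1}, \eqref{A2} and \eqref{A3} say that $a\geq0$, $b\geq0$ and $a+b-r^2\gamma>(2r^2+r)\gamma$.

\begin{proposition}\label{prop:sufficient}
If $(r,y)$ is admissible, every $\Ee\in\Fix$ admits $\beta\neq0$ of rank at most $r$ with $\varphi+\beta$ nilpotent.
\end{proposition}
\begin{proof}
If $r<n_1$, combine Lemmas \ref{lm:rank} and \ref{lm:count}. If $r=n_1$, then \eqref{A1} reads $y\leq d_1/n_1+\gamma$. Inserting this in \eqref{A3} gives the hypothesis of Corollary \ref{cor:easy}.
\end{proof}

\section{Classification of length two components}\label{sec:main}

\subsection{The numerical criterion}

\begin{theorem}\label{thm:main}
Let $g\geq2$ and $n_0\geq n_1\geq1$, and let $\delta$ satisfy \eqref{eq:range}. The following are equivalent.
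\begin{enumerate}
\item\label{it:w} The component $\Fix$ is wobbly.
\item\label{it:u} Every $\Ee\in\Fix$ admits $\beta\neq0$ such that the $\U(n_0,n_1)$-Higgs bundle $\Ee_\beta$ is nilpotent.
\item\label{it:a} There is an admissible pair $(r,y)$.
\end{enumerate}
\end{theorem}

We first treat the smallest counterexample to \cite[Theorem 6.1]{PN}. It does not depend on Section \ref{sec:criteria} or on the proof of the theorem.

\begin{example}\label{ex:key}
Let $n_0=n_1=2$ and $(d_0,d_1)=(-1,0)$, so that $\delta=8\gamma-2$ and $S$ has length $k=4\gamma-1$. By Lemma \ref{lm:general}, a general $\Ee$ is given by a general $F_0$ and $k$ general pairs $(x_i,l_i)$, where $x_i\in X$ and $l_i$ is a line in the fibre of $F_0$ at $x_i$. The subsheaf $A$ consists of the sections with value in $l_i$ at each $x_i$. So $\beta$ is the same as a field $\theta=\varphi\beta\colon F_0\to F_0K^2$ whose image at each $x_i$ lies in $l_iK^2$.

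A non-zero nilpotent $\theta$ on $F_0$ is given by a sequence $0\to L\to F_0\to L'\to0$, with $L,L'$ line bundles, and a non-zero map $L'\to LK^2$. For each value of $\deg L$, these data form a stack which is empty or of dimension
\[
2\gamma+\chi(L',LK^2)-\chi(L',L)=6\gamma .
\]
The stack of bundles $F_0$ has dimension $4\gamma$. Hence the nilpotent fields on a general $F_0$ form a cone of dimension at most $2\gamma$.

A given $\theta\neq0$ violates the condition imposed by a general pair $(x,l)$. So each successive pair lowers the dimension of the cone, until only $0$ is left. As $k\geq2\gamma$, no $\beta\neq0$ makes $\varphi+\beta$ nilpotent. This contradicts part (2) of \cite[Theorem 6.1]{PN}. By Proposition \ref{prop:reduction}, $\Ee$ is very stable, which contradicts its main assertion.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:sufficient} gives \eqref{it:a}$\Rightarrow$\eqref{it:u}, and Lemma \ref{lm:beta} gives \eqref{it:u}$\Rightarrow$\eqref{it:w}. Assume \eqref{it:w}, and let $\Ee$ be general, with $A\subset F_0$ as in Lemma \ref{lm:general}. By Proposition \ref{prop:reduction}, there is $\beta\colon F_0\to AK^2$ of some rank $r\geq1$ with $\psi=\varphi+\beta$ nilpotent. Write its image as $IK^2$, with $I\subset A$.

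\medskip
\noindent\underline{Step 1:} \emph{a dimension count.} Put $V^j=\Ker(\varphi\beta)^j\subset F_0$ and $A^j=A\cap V^j$. These filter $F_0$ and $A$, and the sheaves $V^j/A^j$ filter $S$. Denote the graded pieces by $V_j$, $A_j$ and $S_j=V_j/A_j$, for $j\geq1$. Since $\varphi$ is injective, the flag of kernels of the powers of $\psi$ is
\[
V^1\ \subset\ V^1\oplus A^1K\ \subset\ V^2\oplus A^1K\ \subset\ V^2\oplus A^2K\ \subset\ \cdots .
\]
Let $\fp$ and $\fn$ be the bundles of endomorphisms of $E$ that preserve and lower this flag, respectively. The map $\ad\psi\colon\fp\to\fn K$ is generically surjective. Indeed, the centraliser of a nilpotent matrix preserves its kernel flag, and its dimension is the sum of the squares of the dimensions of the graded pieces, that is, $\rk\fp-\rk\fn$. Let $\fp^{\rm ev}$ be the part of $\fp$ preserving $F_0$ and $F_1$, and $\fn^{\rm odd}$ the part of $\fn$ exchanging them. Since $\psi$ is odd, the map
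\begin{equation}\label{eq:complex}
\ad\psi\colon\fp^{\rm ev}\longrightarrow\fn^{\rm odd}K
\end{equation}
is also generically surjective. So this complex has $\HH^2=0$.

Let $\Nn$ be the stack of data $(\varphi,\beta,V^\bullet,A^\bullet)$ as above, with the classes of the graded pieces fixed. It is open in the stack of flagged bundles with maps satisfying $\varphi(A^j)\subset V^j$ and $\beta(V^j)\subset A^{j-1}K^2$, whose deformation complex is \eqref{eq:complex}. Hence $\dim\Nn=\chi(\fn^{\rm odd}K)-\chi(\fp^{\rm ev})$. Put
\[
c_{ij}=\chi(A_i,V_j)-\chi(A_i,A_j)-\chi(V_i,V_j)=\chi(A_i,S_j)-\chi(V_i,V_j).
\]
Passing to graded pieces, and using Lemma \ref{lm:strata} for $\Tt$, we find
\[
\dim\Nn=\sum_{i\geq j}c_{ij}+\sum_{i>j}\chi(V_i,A_jK^2),\qquad \dim\Tt=\sum_{i,j}c_{ij}.
\]
There are countably many stacks $\Nn$ and $\Ee$ is general, so ours dominates $\Tt$. The fibres have positive dimension, because $\beta$ can be rescaled. Thus $\dim\Nn>\dim\Tt$.

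Let $v_j=\rk V_j$. By bilinearity,
\[
\chi(V_i,A_jK^2)+\chi(V_j,V_i)=2\gamma v_iv_j-\chi(V_iK^{-2},S_j).
\]
Consider the subsheaves $B_j=A^{j-1}+I$ of $A$, so that $I=B_1\subset B_2\subset\cdots$. As $\beta$ induces an isomorphism $F_0/V^j\cong(B_j/A^{j-1})K^2$, the class of $B_j$ is $\sum_{i<j}A_i+\sum_{i>j}V_iK^{-2}$. Therefore
\[
0<\dim\Nn-\dim\Tt=2\gamma\sum_{i>j}v_iv_j-\sum_j\chi(B_j,S_j).
\]
Since $v_1=n_0-r$ and the other $v_j$ add up to $r$, we have $\sum_{i>j}v_iv_j\leq r(n_0-r)+\binom r2$. We conclude that
\begin{equation}\label{eq:key}
\sum_j\chi(B_j,S_j)<f(r),\qquad\text{where } f(x)=x(2n_0-x-1)\gamma .
\end{equation}

\medskip
\noindent\underline{Step 2:} \emph{some $B=B_j$ satisfies $\chi(B,S)<f(r)$.} If $n_0=n_1$, the $S_j$ are torsion. Then $\chi(I,S_j)\leq\chi(B_j,S_j)$, and we take $B=I$.

If $n_0>n_1$, then $S$ is a stable bundle. The numbers $x_j=\deg S_j-\mu(S)\rk S_j$ therefore have non-positive partial sums and total sum zero. As $\rk B_j$ is non-decreasing, summation by parts gives
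\[
\sum_j\chi(B_j,S_j)-\sum_j\frac{\rk S_j}{\rk S}\,\chi(B_j,S)=\sum_jx_j\rk B_j\geq0 .
\]
By \eqref{eq:key}, a weighted average of the $\chi(B_j,S)$ is less than $f(r)$, so one of them is.

\medskip
\noindent\underline{Step 3:} \emph{either $B$ or $I$ gives an admissible pair.} To $B$ attach the pair $(r_B,y_B)=(\rk B,\mu(B)+3\gamma)$, and likewise to $I$. Then $r_B\geq r_I=r$. Using $\deg S=d_0-d_1+2n_1\gamma$, we get
\[
f(r_B)-\chi(B,S)=r_B\bigl(d_1-d_0+(n_0-n_1)y_B-(r_B+1)\gamma\bigr).
\]
The function $f$ is non-decreasing on $\{1,\dots,n_0\}$, so $B$ satisfies \eqref{A3} by Step 2.

Now use Lemma \ref{lm:sub} and \eqref{eq:ab}. Both $B$ and $I$ satisfy \eqref{A1}, because $BK^2$ and $IK^2$ are subsheaves of the general bundle $F_1K$. Also $I$ satisfies \eqref{A2}, because $IK^2$ is a quotient of the general bundle $F_0$. If $y_B\geq y_I$, then \eqref{A2} for $I$ implies \eqref{A2} for $B$. If $y_B<y_I$, then \eqref{A3} for $B$ implies \eqref{A3} for $I$. In either case we obtain an admissible pair.
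\end{proof}

\subsection{Explicit ranges and orders of nilpotency}
Recall $\delta_*$ from \eqref{eq:threshold}.

\begin{corollary}\label{cor:ranges}
\leavevmode
\begin{enumerate}
\item If $n_0\leq2n_1$ and $\delta\geq\delta_*$, then $\Fix$ is very stable.
\item If $\delta<\delta_*-n_0(n_1-1)$, there is an admissible pair with $r=1$.
\item The components of ranks $(n_0,n_1)$ are wobbly for all degrees if and only if $n_0>2n_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $e=2n_0n_1\gamma-\delta$ and $\ell=d_1+r\gamma-n_1y$. Conditions \eqref{A1}--\eqref{A3} become
\begin{equation}\label{eq:ell}
\ell\geq0,\qquad e\geq n_0\ell-rn\gamma,\qquad e>\bigl(n_1+r(2n_1-n_0)\bigr)\gamma+(n_0-n_1)\ell .
\end{equation}
If $n_0\leq2n_1$, they force $e>(3n_1-n_0)\gamma$, that is, $\delta<\delta_*$. This proves (1). For $r=1$ we can choose $y$ with $0\leq\ell<n_1$. Then \eqref{eq:ell} follows from $e>(3n_1-n_0)\gamma+n_0(n_1-1)$, which proves (2). One direction of (3) is Corollary \ref{cor:easy}. If $n_0\leq2n_1$, take $(d_0,d_1)=(-1,0)$. Then $e=n_1$, so \eqref{eq:range} holds and (1) applies.
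\end{proof}

\begin{corollary}\label{cor:orders}
Let $\Ee\in\Fix$ be general.
\begin{enumerate}
\item If $\delta<3n_1(n_0-n_1)\gamma$, there is $\beta\neq0$ factoring through $S$. The field $\psi=\varphi+\beta$ has order three. The limit of $t\cdot\Ee_\beta$ at infinity is $(F_1K^*\oplus F_1\oplus S,\psi)$, provided this is semistable.
\item If $\delta\geq3n_1(n_0-n_1)\gamma$ and some pair $(1,y)$ is admissible, there is $\beta$ not factoring through $S$ such that $\psi=\varphi+\beta$ has order four.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\chi(S,F_1K)=3n_1(n_0-n_1)\gamma-\delta$. In (1) this is positive, so $\beta$ exists. From $\beta\varphi=0$ and $\varphi\beta\neq0$ we get the order. Split $E=A\oplus F_1\oplus S$ smoothly and conjugate $(E,t\psi)$ by $\operatorname{diag}(1,t,t^2)$. This restores the field $\psi$ and multiplies the extension class of $F_0$ by $t^{-2}$, which gives the limit.

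In (2), Proposition \ref{prop:sufficient} gives $\beta$ of rank one. The maps $\varphi\beta$ and $\beta\varphi$ are nilpotent of rank at most one, so $\psi^4=0$. Either $S$ is torsion, or $(S,F_1K)$ is a general pair of bundles with $\chi\leq0$. In both cases $\Hom(S,F_1K)=0$. Hence $\beta\varphi\neq0$, and $\psi^3|_{F_1}=\varphi\beta\varphi\neq0$.
\end{proof}

We do not determine the least order of nilpotency on the remaining wobbly components.

\begin{remark}
For the types $(1,1)$, $(2,1)$ and $(2,2)$, condition \eqref{eq:ell} shows that $\Fix$ is wobbly exactly when $\delta<\delta_*$, where $\delta_*=0$, $3\gamma$ and $4\gamma$ respectively. The first case agrees with \cite{HH}. The second is the conjecture in \cite[Remark 5.12]{HH}, proved by Pauly and Pe\'on-Nieto according to \cite[Remark 7.5]{PN}.
\end{remark}

\begin{remark}\label{rk:error}
The proof of \cite[Theorem 6.1(2)]{PN} takes a line subbundle $M\subset F_1$ of degree $d_M$, sets $\tilde NK^*=F_0/MK^*$, and needs $\mu(\tilde N)-\mu(M)<3\gamma$. Equation (6.5) there uses the value $d_0-d_M$ for $\deg\tilde N$, whereas
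\[
\deg\tilde N=d_0-d_M+2n_0\gamma .
\]
The required inequality is therefore $d_0-n_0d_M<(n_0-3)\gamma$. In Example \ref{ex:key}, stability of $F_1$ gives $d_M\leq-1$. So the left side is positive and the right side is negative.
\end{remark}

\end{document}
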